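\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\advance\hoffset-20mm \advance\textwidth40mm

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Homogeneous toric varieties and the Euler field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof of the Arzhantsev--Gaifullin classification of toric varieties
homogeneous under a semisimple group is given. The action on the total
coordinate space is linearized by averaging an Euler vector field and taking
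a divergence. Neither Luna's slice theorem nor the theory of Cox rings of
homogeneous spaces is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with transitive actions of connected semisimple algebraic groups
on toric varieties. We work over an algebraically closed field $\kk$ of
characteristic zero, and toric varieties are assumed to be normal.

Given integers $n_1,\ldots,n_m\ge 2$, put
$$
\XX=\XX(n_1,\ldots,n_m):=(\kk^{n_1}\setminus\{0\})\times\ldots\times(\kk^{n_m}\setminus\{0\}).
$$
Let $G_j$ be $\SL(n_j)$ or, if $n_j$ is even, either of $\SL(n_j)$ and $\Sp(n_j)$.
The tautological action of $G_1\times\ldots\times G_m$ on $\XX$ commutes with the
torus $\mathbb{S}=(\kk^\times)^m$ that rescales the factors. It therefore descends
to $\XX/S$ for every closed subgroup $S\subseteq\mathbb{S}$. Arzhantsev and
Gaifullin~\cite{AG} call the passage from $\XX$ to $\XX/S$
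{\it central factorization} and prove the following result.

\begin{theorem}
\label{main}
Suppose that a connected simply connected semisimple group $G$ acts transitively
and locally effectively on a toric variety $X$. Then $G$ can be identified with
a product $G_1\times\ldots\times G_m$ as above so that $X$ is equivariantly
isomorphic to $\XX(n_1,\ldots,n_m)/S$ for a closed subgroup $S\subseteq\mathbb{S}$.
Conversely, for every closed subgroup $S\subseteq\mathbb{S}$ the geometric quotient
$\XX/S$ exists and is a toric variety, on which $G_1\times\ldots\times G_m$ acts
transitively and locally effectively.
\end{theorem}

Our aim is to give a simpler proof. The only earlier proof known to us is the one
in~\cite{AG}, and we borrow its general plan: write $X=U/S$ with $U$ open
in~$\kk^d$, lift the action to $\kk^d$, make it linear, and identify the module.
In~\cite{AG} this plan relies on two substantial outside results. Transitivity of
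$G$ on $U$ comes from the description of universal torsors over homogeneous
spaces~\cite{AH}. Linearity, which is the main difficulty, is quoted from Kraft and
Popov \cite[Proposition~5.1]{KP}, whose result rests on Luna's \'etale slice theorem.

We use neither result. In Section~\ref{two} transitivity on $U$ is deduced from the
fact that invertible polynomials are constant. In Section~\ref{three} the action is
linearized by two applications of complete reducibility. The point is that the
components of $\kk^d\setminus U$ intersect in a $G$-stable linear subspace, so one
can average the Euler field along this subspace without knowing that $G$ has a fixed
point. In Section~\ref{four} the group and the module are found from one comparison
of weight spaces. This makes the arguments of~\cite{AG} with smooth cones,
decomposable tensors and opposite parabolic subgroups unnecessary. Besides textbook
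material on algebraic groups and their representations, we quote only the two
standard facts stated at the beginning of Section~\ref{two}.

Let us indicate where the ingredients come from. Linearization by means of a commuting
Euler field goes back to Guillemin and Sternberg~\cite{GS}. Its version along a
submanifold is due to Bursztyn, Lima and Meinrenken~\cite{BLM}, and averaging such
fields over a compact group is explained in \cite[Section~3]{Me}. Those results are
local; here finiteness of multiplicities makes the construction global. Bass and
Haboush~\cite{BH} also linearize reductive group actions by passing to a normal bundle.
Lemma~\ref{div} is known: it follows from a cohomological theorem of
Hochschild~\cite{Ho} and Matsushima's criterion. Our proof of it is an algebraic form
of the fact that a divergence has mean value zero. Lemma~\ref{roots} extends to
reducible modules the highest root argument of \cite[Section~3]{AG}, which is credited
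there to the referee.

For the wider problem of describing toric varieties with a transitive, or nearly
transitive, action of the full automorphism group, see \cite{Ar} and~\cite{AS}.

\section{Lifting to the Cox realization}
\label{two}

We need the following two facts.

\begin{enumerate}
\item[(A)]
Let $X$ be a smooth toric variety whose invertible regular functions are constant.
Then $X=U/S$, where $U\subseteq\kk^d$ is the complement of a union of coordinate
subspaces of codimension at least two, and $S$ is a closed subgroup of the diagonal torus.
The map $U\to X$ is a principal $S$-bundle. In other words, $U$ is the relative spectrum
of an $\mathcal{O}_X$-algebra $\bigoplus_\chi\LL_\chi$ graded by the characters of $S$,
where the $\LL_\chi$ are line bundles and the multiplication maps
$\LL_\chi\otimes\LL_\psi\to\LL_{\chi+\psi}$ are isomorphisms.
See \cite[Theorem~2.1]{Cox} and \cite[Sections~1.6 and~2.1]{ADHL}.
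\item[(B)]
If $G$ is connected, simply connected and semisimple, then every line bundle on a normal
irreducible $G$-variety has exactly one $G$-linearization.
See \cite[Sections~2 and~4]{KKLV} and \cite[Proposition~1.4]{MFK}.
\end{enumerate}

From now on $G$ and $X$ satisfy the hypotheses of Theorem~\ref{main}. Being homogeneous,
$X$ is smooth. Invertible functions on $X$ are constant, since this is so on $G$.
Write $X=U/S$ as in~(A), and put $R=\kk[U]=\kk[x_1,\ldots,x_d]$.

\begin{proposition}
\label{lift}
There is an action of $G$ on $\kk^d$ commuting with $S$ such that $U$ is a $G$-orbit and
the map $U\to X$ is equivariant.
\end{proposition}

\begin{proof}
Linearize all the $\LL_\chi$. By uniqueness in~(B), the multiplication maps are
equivariant. So the action of $G$ lifts to $U$ and commutes with $S$. The morphism
$G\times U\to\kk^d$ extends across codimension two and gives an action on $\kk^d$.

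The group $G\times S$ is transitive on $U$. Write $U=(G\times S)/H$, and let $S'$ be the
projection of $H$ to $S$. Then $U$ maps onto the diagonalizable group $S/S'$.
A nontrivial character of this group would give a nonconstant invertible element of $R$.
Hence $S'=S$, that is, $G\times S=GH$, and $G$ is transitive on $U$.
\end{proof}

\section{Linearization}
\label{three}

\begin{lemma}
\label{div}
The group $G$ has no transitive action on the variety $\kk^n$ with $n>0$.
\end{lemma}

\begin{proof}
Suppose it has one. The Jacobian determinant of an element of $G$ is a nonzero constant.
These constants form a character of $G$, so they are equal to $1$. Thus the vector fields
$\xi_1,\ldots,\xi_s$ given by a basis of the Lie algebra $\g$ of $G$ have zero divergence.
They span every tangent space, so by Nakayama's lemma they generate the module of
polynomial vector fields. Write $x_1\,\partial/\partial x_1=\sum f_i\xi_i$ with
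polynomials $f_i$, and take the divergence:
$$
1=\xi_1(f_1)+\ldots+\xi_s(f_s).
$$
The equivariant projection of $\kk[x_1,\ldots,x_n]$ onto its $G$-invariants fixes the
left-hand side and kills the right-hand side, a contradiction.
\end{proof}

We return to the action from Proposition~\ref{lift}. Let $C_1,\ldots,C_m$ be the
irreducible components of $\kk^d\setminus U$, and let $P_j=(x_i : i\in I_j)$ be the ideal
of $C_j$. Number the variables so that $I_1\cup\ldots\cup I_m=\{1,\ldots,r\}$, and put
$$
J=P_1+\ldots+P_m=(x_1,\ldots,x_r).
$$
Since $G$ is connected and $S$ is diagonal, the ideals $P_j$ and $J$ are
$(G\times S)$-stable.

\begin{proposition}
\label{lin}
One has $r=d$. Moreover, $G$ acts linearly in suitable coordinates on $\kk^d$, in which
the action of $S$ and the equations of the $C_j$ keep their form.
\end{proposition}

\begin{proof}
Consider the derivations $\delta$ of $R$ such that
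\begin{equation}
\label{euler}
\delta(P_j)\subseteq P_j \ \text{ for all } j, \qquad
(\delta-k)(J^k)\subseteq J^{k+1} \ \text{ for all } k\ge 0.
\end{equation}
The Euler field $\sum_{i\le r}x_i\,\partial/\partial x_i$ is one of them. So they form
a nonempty stable affine subspace of the rational $(G\times S)$-module $\Der R$.
By complete reducibility, this subspace contains a $(G\times S)$-invariant
element~$\delta$.

The orbit map embeds $R$ into $\kk[G]$. Hence every isotypic component $M$ of the
$G$-module $R$ is finite-dimensional, and $M\cap J^{N+1}=0$ for some $N$. The operator
$\delta(\delta-1)\cdots(\delta-N)$ preserves $M$ and, by~\eqref{euler}, maps $R$ into
$J^{N+1}$. So it vanishes on $M$. It follows that the eigenspaces
$R_k=\ker(\delta-k)$, $k\ge0$, form a $(G\times S)$-stable grading of the algebra $R$.

If $f\in R_k$ lies in $J^l\setminus J^{l+1}$, then $(k-l)f\in J^{l+1}$ by~\eqref{euler},
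whence $l=k$. Therefore $J^k=R_k\oplus J^{k+1}$, and the maps $R_k\to J^k/J^{k+1}$ add up
to an equivariant isomorphism of algebras
$$
R\ \cong\ \gr R:=\bigoplus_{k\ge 0}J^k/J^{k+1}.
$$
Here $\gr R$ is the polynomial algebra in the classes $y_i$ of the variables $x_i$, with
$\deg y_i=1$ for $i\le r$ and $\deg y_i=0$ for $i>r$. The group $S$ acts on $y_i$ as it
does on $x_i$. The ideal $P_j$ is $\delta$-stable, hence homogeneous, so its image is
$\gr P_j=(y_i : i\in I_j)$. We take $y_1,\ldots,y_d$ as the new coordinates.

As $G$ preserves $R_0=\kk[y_{r+1},\ldots,y_d]$, it acts on $\kk^{d-r}$, and the projection
$\kk^d\to\kk^{d-r}$ is equivariant. The orbit $U$ contains all points
$(1,\ldots,1,a_{r+1},\ldots,a_d)$, so it projects onto $\kk^{d-r}$. Lemma~\ref{div} gives
$r=d$. Now the $G$-stable space $R_1$ is the linear span of $y_1,\ldots,y_d$, which means
that the action is linear.
\end{proof}

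\begin{example}
The change of coordinates cannot be omitted. Let $\SL(2)$ act on $X=U=\kk^2\setminus\{0\}$
linearly in the coordinates $x_1$ and $x_2+x_1^2$. Averaging the Euler field gives
$\delta=x_1\,\partial/\partial x_1+(x_2-x_1^2)\,\partial/\partial x_2$, and the proof
recovers $y_1=x_1$ and $y_2=x_2+x_1^2$.
\end{example}

\section{The classification}
\label{four}

Denote by $V$ the space $\kk^d$ with the structure of a $(G\times S)$-module given by
Proposition~\ref{lin}. Let $V_j\subseteq V$ be spanned by the basis vectors with indices
in $I_j$. Its dimension $n_j$ is the codimension of $C_j$, so $n_j\ge 2$.

\begin{lemma}
\label{prod}
The $V_j$ are simple $G$-submodules and $V=V_1\oplus\ldots\oplus V_m$. Furthermore,
$U=\XX(n_1,\ldots,n_m)$ and $S\subseteq\mathbb{S}$.
\end{lemma}

\begin{proof}
A proper submodule of $V$ misses the dense orbit $U$, so it lies in some $C_j$. Since none
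of the $C_j$ contains another, they are maximal submodules. Thus their annihilators
$\langle y_i : i\in I_j\rangle$ are distinct simple submodules of $V^*$, and any two of them
intersect in zero. So the sets $I_j$ are disjoint. They cover $\{1,\ldots,d\}$ because
$r=d$. This gives the decomposition of $V$ and the description of $U$. The diagonal group
$S$ preserves each $V_j$ and acts on it by scalars by Schur's lemma.
\end{proof}

\begin{lemma}
\label{roots}
The representation in $V$ identifies $G$ with $G_1\times\ldots\times G_m$, where $G_j$ is
$\SL(V_j)$ or $\Sp(V_j)$.
\end{lemma}

\begin{proof}
Let $v_j\in V_j$ be a highest weight vector, of weight $\lambda_j$, and let $-\lambda_j^*$
be the lowest weight of $V_j$. Both $\lambda_j$ and $\lambda_j^*$ are nonzero dominant
weights. Group the weight spaces as follows:
$$
V=\bigoplus_\beta V(\beta), \qquad V(\beta)=\bigoplus_{j=1}^m\,(V_j)_{\lambda_j-\beta}.
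$$
The vector $v=v_1+\ldots+v_m$ lies in the open orbit $U$, so $\g v=V$. Since
$\g_{-\beta}v\subseteq V(\beta)$ for all $\beta$, we get $V(\beta)=\g_{-\beta}v$. Thus for
$\beta\ne0$ the space $V(\beta)$ has dimension at most one, and it is zero unless $\beta$
is a root. A lowest weight vector of $V_j$ lies in $V(\beta_j)$, where
$\beta_j=\lambda_j+\lambda_j^*$. Hence {\it $\beta_1,\ldots,\beta_m$ are pairwise distinct
roots}.

The simply connected group $G$ is the direct product of its simple factors. Let $G_j$ be
the factor with root $\beta_j$, and $\theta_j$ its highest root. The coroots of the other
factors vanish on $\beta_j$, hence on $\lambda_j$ by dominance. So these factors act
trivially on $V_j$. Next, $\langle\lambda_j,\theta_j^\vee\rangle>0$, so
$\lambda_j-\theta_j$ is a weight of $V_j$. This gives $\theta_j\le\beta_j$, and therefore
$\beta_j=\theta_j$. In particular, the factors $G_1,\ldots,G_m$ are distinct. There are no
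others, because the action is locally effective.

Finally, the highest root is $\omega_1+\omega_l$ in type $A_l$ $(l\ge1)$, is $2\omega_1$ in
type $C_l$ $(l\ge2)$, and is a fundamental weight for every other irreducible root system
\cite[Planches~I--IX]{Bou}. A fundamental weight is not a sum of two nonzero dominant
weights. So either $G_j$ has type $A_l$ and $\lambda_j\in\{\omega_1,\omega_l\}$, or $G_j$
has type $C_l$ and $\lambda_j=\omega_1$. Accordingly, $G_j$ maps isomorphically onto
$\SL(V_j)$ or $\Sp(V_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{lift}, we have $X=U/S$ as a $G$-variety. Lemmas~\ref{prod}
and~\ref{roots} now give the first assertion.

For the converse, write $\XX=L/H$ with $L=\GL(n_1)\times\ldots\times\GL(n_m)$. A closed
subgroup $S\subseteq\mathbb{S}$ is central in $L$. So $HS$ is a closed subgroup, and the
smooth irreducible variety $L/HS$ is the geometric quotient $\XX/S$. The torus
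$(\kk^\times)^{n_1+\ldots+n_m}/S$ acts on it with a free open orbit, so it is toric.
The group $G_1\times\ldots\times G_m$ is transitive on $\XX$, hence on $\XX/S$. Its action
on $\XX/S$ is locally effective, since this is true for the further quotient
$\XX/\mathbb{S}=\PP^{n_1-1}\times\ldots\times\PP^{n_m-1}$.
\end{proof}

\end{document}
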